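# Modified scattering for a massive Dirac–wave system via a normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Borges's theorems on global existence, modified scattering and asymptotic completeness for the three-dimensional Dirac–Klein–Gordon system with a massive spinor and a massless scalar. The hypotheses are unchanged, and the spinor is shown to decay at the rate $\langle t+|x|\rangle^{-3/2}$ everywhere. One product inequality gives the energy estimates, and one first-order normal form replaces testing by wave packets.

## 1. Introduction

We consider a spinor $\psi:\mathbb R^{1+3}\to\mathbb C^4$ and a real scalar $\phi$ solving
$$(-i\gamma^\mu\partial_\mu+1)\psi=\phi\psi,\qquad \square\phi=\langle\psi,\gamma^0\psi\rangle, \tag{DKG}$$
where $\square=\partial_t^2-\Delta$ and $(\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1)$. We ask (i) whether small solutions are global, (ii) how they behave at infinity, and (iii) whether that behavior can be prescribed.

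### 1.1. Previous works

Global existence for these masses was posed as a problem by Dong, Li and Yuan [DLY]. Borges [B] answered all three questions. His forward argument imports the energy, Klainerman–Sobolev and free wave estimates of Herr, Ifrim and Spitz [HIS] for the Maxwell–Dirac system. It then constructs corrected spinorial wave packets, following [HIS, IT]. We use no result from these papers.

### 1.2. Main results

Write $X=(t,x)$ and $r=|x|$. For $r<t$, set
$$\Lambda=\sqrt{t^2-r^2},\qquad v=x/t\in\mathbb B=B(0,1),\qquad N=\frac{\gamma^0-v_j\gamma^j}{\sqrt{1-|v|^2}}.$$
Put $V_v^\pm=\ker(N\pm1)$ and $|\rho|_H^2=\langle\gamma^0N\rho,\rho\rangle$. The Lorentz fields $\Omega,\widehat\Omega$ are recalled in Section 2.

**Theorem 1.1 (Global existence).** *Fix $\nu>0$ and suppose that*
$$\sum_{3j+k\le9}\||x|^j\nabla^{\le j+k}\psi_0\|_{L^2}+\||x|^j\nabla^{j+k}\phi_0\|_{\dot H^{1/2}}+\||x|^j\nabla^{j+k}\phi_1\|_{\dot H^{-1/2}}\le\epsilon, \tag{1.1}$$
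$$\|\phi_0\|_{\dot H^{1/2-\nu}}+\|\phi_1\|_{\dot H^{-1/2-\nu}}\le\epsilon. \tag{1.2}$$
*If $\epsilon$ is small, (DKG) has a unique global solution, and*
$$\sum_{3|J|+|K|\le9}\|\widehat\Omega^J\partial^K\psi(t)\|_{L^2}+\|\Omega^J\partial^K\phi(t)\|_{\dot H^{1/2}}+\|\Omega^J\partial^K\partial_t\phi(t)\|_{\dot H^{-1/2}}\lesssim\epsilon\langle t\rangle^{C\epsilon}, \tag{1.3}$$
$$|\psi|\lesssim\epsilon\langle X\rangle^{-3/2},\qquad|\phi|\lesssim\epsilon\langle X\rangle^{-1},\qquad|\psi|\lesssim\epsilon\langle X\rangle^{-3/2-1/30}\ \text{ if } r\ge|t|. \tag{1.4}$$

**Theorem 1.2 (Modified scattering).** *There is $c=c(\nu)>0$ such that each of these solutions has profiles $\rho_\infty^\pm(v)\in V_v^\pm$ and $\phi_\infty$, in $C^{1/2}(\overline{\mathbb B})$ and zero on $\partial\mathbb B$, for which*
$$\phi=\Lambda^{-1}\phi_\infty(v)+O(\epsilon t^{-1}\langle t-r\rangle^{-c}), \tag{1.5}$$
$$\psi=\Lambda^{-3/2}\sum_\pm e^{\pm i(\Lambda-\phi_\infty(v)\log\Lambda)}\rho^\pm_\infty(v)+O(\epsilon t^{-3/2-c}) \tag{1.6}$$
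*when $r<t$ and $t\ge1$. With $\Delta_{\mathbb H}$ the Laplacian of the Klein model, $\phi_\infty$ is the only solution in this class of*
$$(-1-\Delta_{\mathbb H})\phi_\infty=b:=|\rho_\infty^-|_H^2-|\rho_\infty^+|_H^2. \tag{1.7}$$

**Theorem 1.3 (Asymptotic completeness).** *Fix $0<\nu<1/2$. Let $\rho_\infty^\pm(v)\in V_v^\pm$ and a real function $\mathcal F$ on $\mathbb R_q\times\mathbb S^2_\omega$ satisfy*
$$\sum_{\pm,\,|\beta|\le20}\|(1-|v|^2)^{-25+|\beta|}\partial_v^\beta\rho^\pm_\infty\|_{L^2(\mathbb B)}+\sum_{3(k+l)+n\le27}\|(q\partial_q)^k\nabla_\omega^l\partial_q^n\mathcal F\|_{(\dot H^{1/2}_q\cap\dot H_q^{1/2-\nu})L^2_\omega}\le\epsilon. \tag{1.8}$$
*If $\epsilon$ is small, there are data obeying (1.1)–(1.2), with $C\epsilon$ in place of $\epsilon$, whose solution has the profiles $\rho_\infty^\pm$ and satisfies*
$$\lim_{r\to\infty}r(\phi-\phi_{\rm tm})(r+q,r\omega)=\mathcal F(q,\omega).$$
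*Here $\phi_{\rm tm}$ has zero data at $t=1$, and $\square\phi_{\rm tm}=G_\infty:=\mathbf 1_{r<t}\Lambda^{-3}b(v)$ for $t\ge1$.*

These statements contain Theorems 1.1–1.3 of [B], the last in its precise form [B, Proposition 7.1]. The spinor bounds in (1.4) and (1.6) are slightly stronger than those in [B].

### 1.3. Outline of the proof

The potential decays like $t^{-1}$, so the energy grows like $t^{C\epsilon}$. This loss must be removed from the pointwise bounds.

*Energy.* We cut off the coupling in spacetime instead of stopping the solution at a finite time. We can then interpolate on full spacetime annuli, with no boundary to treat.

*Decay.* Substituting the Dirac equation into itself gains a factor $1-|v|^2$, which absorbs the loss near the light cone. In the interior we may therefore lose any fixed power of $(1-|v|^2)^{-1}$. There, one explicit change of unknown reduces the equation to an ODE with an error integrable in $L^2$. Interpolation with a Lipschitz bound gives pointwise convergence.

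*The backward problem.* The same change of unknown gives an approximate solution. Once the free wave is included in its phase, the residual is small enough for a single contraction.

### 1.4. Related works

The weighted family of vector fields and the form of the asymptotics come from [HIS, B]. Spacetime interpolation with Lorentz fields appears in [IS, HIS]. Hyperboloids and integration along rays go back to Klainerman [K1]; see also [LM, CL, CaL]. The gain near the cone is a Dirac version of an observation in [K2].

Our normal form is the first step of the Foldy–Wouthuysen transformation [FW], performed in hyperbolic coordinates. The removal of the real potential by a phase follows [HN]. The backward construction follows the scheme of [O], with a scalar background as in [CL, B]. A nonresonant correction to the spinor ansatz is also used in [B].

**Organization of the paper.** Sections 3–5 prove Theorem 1.1, Section 6 proves Theorem 1.2, and Section 7 proves Theorem 1.3. The appendices contain elementary inequalities.

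## 2. Notation

We write $\nabla$ for spatial derivatives and $\partial$ for spacetime derivatives. The six Lorentz fields $\Omega$ include the boosts $B_j=t\partial_j+x_j\partial_t$. They commute with $\square$, and $\widehat\Omega_{\mu\nu}=\Omega_{\mu\nu}+\frac12\gamma_\mu\gamma_\nu$ commutes with the Dirac operator.

A *word* $\Gamma^a=\partial^K\Omega^J$ has *weight* $|a|=|K|+3|J|$ and *length* $|K|+|J|$. We let $\Gamma^{\le n}$ denote all words of weight at most $n$. Reordering letters or adding hats changes $|\Gamma^{\le n}f|$ only by a bounded factor. Thus the left side of (1.3) is controlled by
$$E(t)=\|\Gamma^{\le9}\psi\|_{L^2}+\|\Gamma^{\le9}\phi\|_{\dot H^{1/2}}+\|\partial_t\Gamma^{\le9}\phi\|_{\dot H^{-1/2}}.$$
We use $\dot H^{1/2}\subset L^3$ and $L^{3/2}\subset\dot H^{-1/2}$ freely. Fix a partition $1=\sum_R\zeta_R^2$, $R=1,2,4,\dots$, with $\zeta_R$ supported where $\langle X\rangle\sim R$ and $|\Gamma^a\zeta_R|\lesssim1$.

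Inside the cone we use the coordinates $(\Lambda,y)$, where $y=x/\Lambda$. Then
$$t=\Lambda\langle y\rangle,\quad1-|v|^2=\langle y\rangle^{-2},\quad B_j=\langle y\rangle\partial_{y_j},\quad dt\,dx=\Lambda^3\langle y\rangle^{-1}d\Lambda\,dy,\quad N=\langle y\rangle\gamma^0-y_j\gamma^j.$$
At fixed $\Lambda$, we have $\partial_{v_j}=B_j+\langle y\rangle^2v_jv_kB_k$. Since $N^2=1$, the matrix $\Pi^\pm=\frac12(1\mp N)$ projects onto $V_v^\pm$. Since $\gamma^0N$ is Hermitian,
$$\langle\rho^++\rho^-,\gamma^0(\rho^++\rho^-)\rangle=|\rho^-|_H^2-|\rho^+|_H^2\qquad(\rho^\pm\in V_v^\pm). \tag{2.1}$$
Finally, if $(-i\gamma^\mu\partial_\mu+1)W=F$, then
$$\partial_t|W|^2+\partial_j\langle\gamma^0\gamma^jW,W\rangle=2\operatorname{Re}\langle i\gamma^0F,W\rangle. \tag{2.2}$$
The spatial current has size at most $|W|^2$. The right side vanishes when $F$ is a real multiple of $W$.

## 3. Preliminaries

### 3.1. Bootstrap setup

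Let $0\le\chi_0\le1$ be a smooth radial function on $\mathbb R^4$, equal to $1$ for $|X|\le1$ and to $0$ for $|X|\ge2$. For $L\ge1$ and $0\le\lambda\le1$, put $\chi=\lambda\chi_0(X/L)$. Then $|\Gamma^a\chi|\lesssim1$ uniformly. With the given data, consider
$$(-i\gamma^\mu\partial_\mu+1)\psi=F:=U\psi,\qquad\square\phi=G:=\chi^2\langle\psi,\gamma^0\psi\rangle,\qquad U=\chi^2\phi. \tag{3.1}$$
The bootstrap assumption is
$$\langle X\rangle^{3/2}|\chi\psi|+\langle X\rangle|\chi\phi|\le\eta:=2C_0\epsilon\quad\text{on }\mathbb R^{1+3}. \tag{3.2}$$
Implicit constants may depend on $\nu$, but not on $C_0,L,\lambda$. We take $\epsilon$ small in terms of $C_0$ and $\nu$. In particular, $\eta\le\frac12$ and $\eta^2\le\epsilon$.

**Proposition 3.1.** *A global solution of (3.1) obeying (3.2) satisfies (1.4) and $E(t)\lesssim\epsilon\langle t\rangle^\delta$, where $\delta$ is a fixed multiple of $\eta$.*

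*Proof of Theorem 1.1, assuming Proposition 3.1.* Choose $C_0$ so large that (1.4) implies (3.2) with $\eta/2$ in place of $\eta$.

After subtracting the free wave from $\phi$, (3.1) is a semilinear equation in $H^9\times H^{10}\times H^9$. Because $H^9$ is an algebra, Picard iteration gives a solution that depends continuously on $\lambda$ and persists while this norm stays bounded. It is global once it exists for $|t|\le2L$.

Let $I$ be the set of $\lambda$ for which the solution is global and obeys (3.2). It contains $0$. It is open by the improvement to $\eta/2$, and closed by the uniform energy bound. Hence $1\in I$.

Take $\lambda=1$. By local uniqueness in cones, the solution for a given $L$ agrees on $|t|+r\le L$ with those for all larger $L$. Letting $L\to\infty$ gives the unique global solution of (DKG), and the bounds pass to the limit. ∎

We now prove Proposition 3.1. Pointwise estimates are proved for $t\ge0$. Negative times follow by replacing $(\psi,\phi)(X)$ with $(\gamma^5\psi,\phi)(-X)$, where $\gamma^5=i\gamma^0\gamma^1\gamma^2\gamma^3$. This changes only the sign of $G$, which plays no role in the estimates.

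### 3.2. Energy estimates

**Lemma 3.2.** *For $T\ge1$,*
$$\sup_{|t|\le T}E(t)+\|\Gamma^{\le9}F\|_{L^1([-T,T];L^2)}\lesssim\epsilon T^\delta.$$
*Moreover, $|\partial^{\le1}F|\lesssim\epsilon\langle X\rangle^{-2}$.*

*Proof.* Lemma B.2 gives $E(0)\lesssim\epsilon$. The sources are compactly supported and lie in $H^9(\mathbb R^4)$. Hence $M=\sup_t\langle t\rangle^{-\delta}E(t)$ is finite for any $0<\delta\le\frac14$. By Hölder's inequality,
$$\|\Gamma^{\le9}\psi\|_{L^2(\langle X\rangle\lesssim R)}\lesssim MR^{1/2+\delta},\qquad\|\Gamma^{\le9}\phi\|_{L^2(\langle X\rangle\lesssim R)}\lesssim MR^{1+\delta}. \tag{3.3}$$
The functions $F_R=\zeta_R^2F$ and $G_R=\zeta_R^2G$ are products of $\zeta_R\chi\psi$ and $\zeta_R\chi\phi$. So (3.2) and Lemma A.1 give
$$\|\Gamma^{\le9}F_R\|_{L^2_{t,x}}+\|\Gamma^{\le9}G_R\|_{L^2_tL^{3/2}_x}\lesssim\eta MR^{-1/2+\delta}. \tag{3.4}$$
Passing to $L^1([-T,T])$ costs $\min(R,T)^{1/2}$, and
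$$\sum_R\min(R,T)^{1/2}R^{-1/2+\delta}\lesssim\delta^{-1}T^\delta.$$
The linear energy inequalities therefore give $M\le C_1\epsilon+C_1\eta\delta^{-1}M$. With $\delta=2C_1\eta$, the first assertion follows.

Next, (3.2) gives $\|F_R\|_\infty\lesssim\epsilon R^{-5/2}$. By (3.4) and Sobolev embedding, $\|F_R\|_{C^6}\lesssim\epsilon R^{-1/2+\delta}$. Interpolating gives $\|F_R\|_{C^1}\lesssim\epsilon R^{-13/6+\delta}$. ∎

The compact support of $\chi$ was needed only to make $M$ finite. All subsequent estimates therefore also apply to the solution of (DKG), with $\chi=1$.

### 3.3. Pointwise estimates

Apply (2.2) to $W=\widehat\Omega^J\partial^K\psi$ on the region $0\le t\le\min(T,\sqrt{\Lambda^2+r^2})$. The flux through the hyperboloid is at least $\int(1-|v|)|W|^2dx$. By Lemma 3.2,
$$\int_{\Lambda\langle y\rangle\le T}\langle y\rangle^{-2}|\Lambda^{3/2}\Gamma^{\le9}\psi|^2dy\lesssim\epsilon^2\langle T\rangle^{2\delta}. \tag{3.5}$$
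Recall that $B_j=\langle y\rangle\partial_{y_j}$. The embedding $H^2\subset L^\infty$, rescaled to the ball of radius $\langle y\rangle/2$ about $y$, gives
$$\Lambda^{3/2}|\Gamma^{\le3}\psi|\lesssim\epsilon\langle y\rangle^{-1/2}\langle t\rangle^\delta\qquad(r<t). \tag{3.6}$$

**Lemma 3.3.** *We have*
$$|\psi|\lesssim\epsilon t^{-3/2+\delta}\big(\langle y\rangle^{-1}+t^{-2/5}\big)\qquad(r<t,\ t\ge1), \tag{3.7}$$
$$|\psi|\lesssim\epsilon\langle X\rangle^{-3/2-1/30}\qquad(r\ge t). \tag{3.8}$$

*Proof.* Bounded regions are covered by Sobolev embedding, and (3.6) covers $r\le t/2$.

Suppose $t/2\le r\le2t$ and $t\ge4$. Since $\partial_j=t^{-1}B_j-v_j\partial_t$ with $v=x/t$, the equation reads
$$\psi=P\partial_t\psi+it^{-1}\gamma^jB_j\psi+F,\qquad P=i(\gamma^0-v_j\gamma^j),\qquad P^2=|v|^2-1.$$
Substitute this identity into its first term. By (A.1), $|\Gamma^{\le4}\psi|\lesssim\epsilon t^{-9/10+\delta}$. Therefore
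$$\begin{aligned}|\psi|&\lesssim\big|1-|v|^2\big|\,|\partial_t^2\psi|+t^{-1}|\Gamma^{\le4}\psi|+|\partial^{\le1}F|\\&\lesssim\big|1-|v|^2\big|\,|\partial_t^2\psi|+\epsilon t^{-19/10+\delta}.\end{aligned}$$
For $r<t$, inserting (3.6) proves (3.7). For $t\le r\le2t$, inserting the bound on $\Gamma^{\le4}\psi$ gives
$$|\psi|\lesssim\epsilon\langle r-t\rangle t^{-19/10+\delta}. \tag{3.9}$$

Since $U$ is real, (2.2) gives, for $s\ge0$,
$$\|\psi(t)\|_{L^2(r\ge t+s)}\le\|\psi_0\|_{L^2(r\ge s)}\lesssim\epsilon\langle s\rangle^{-3}.$$
By (A.2), it follows that $|\psi|\lesssim\epsilon r^{-1+\delta}\langle r-t\rangle^{-3/2}$ for $r\ge\max(t,2)$. This proves (3.8) for $r\ge2t$.

For $t\le r\le2t$, multiply the $2/5$ power of this bound by the $3/5$ power of (3.9). The result is $|\psi|\lesssim\epsilon t^{-77/50+\delta}$, which suffices. ∎

## 4. Normal form analysis

Set $u=\Lambda^{3/2}\psi$ and $\theta(\Lambda,y)=\int_1^\Lambda U(\Lambda',y)\,d\Lambda'$.

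**Proposition 4.1.** *There are an absolute constant $m\ge1$ and continuous functions $f_\infty^\pm(y)\in V_v^\pm$ such that*
$$\Big|u-\sum_\pm e^{\pm i(\Lambda-\theta)}f_\infty^\pm\Big|\lesssim\epsilon\langle y\rangle^m\Lambda^{-1/3}\qquad(\Lambda\ge1), \tag{4.1}$$
$$|f_\infty^\pm|\lesssim\epsilon\langle y\rangle^{-9/4}, \tag{4.2}$$
$$|\psi|\lesssim\epsilon t^{-3/2}\big(\langle y\rangle^{-3/4}+t^{-1/3}\big)\qquad(r<t,\ t\ge1). \tag{4.3}$$

### 4.1. The normal form

Define
$$\mathcal L=\partial_\Lambda+i(1-U)N,\qquad D=(N\gamma^j-y_j)\partial_{y_j}-\tfrac32,\qquad S=\frac{i}{2\Lambda}ND.$$
The chain rule gives $\gamma^\mu\partial_\mu=N\partial_\Lambda+\Lambda^{-1}(\gamma^j-y_jN)\partial_{y_j}$. Consequently,
$$iN\Lambda^{3/2}(-i\gamma^\mu\partial_\mu+1-U)\psi=(\mathcal L+\Lambda^{-1}D)u. \tag{4.4}$$

**Lemma 4.2.** *For any scalar function $U$, acting by multiplication, put*
$$\mathcal E=\frac{i}{2\Lambda^2}N(D^2+D)-\frac1{2\Lambda}(DU+UD).$$
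*Then*
$$\mathcal L(1-S)=(1-S)(\mathcal L+\Lambda^{-1}D)+\mathcal E,\qquad(\mathcal L+\Lambda^{-1}D)(1+S)=(1+S)\mathcal L-\mathcal E.$$

*Proof.* Since $N\gamma^j+\gamma^jN=2y_j$, the matrix $N\gamma^j-y_j$ anticommutes with $N$. Also $N=\gamma^\mu\partial_\mu\Lambda$, so
$$(N\gamma^j-y_j)(\partial_{y_j}N)=\Lambda N\,\square\Lambda=3N.$$
These two facts give $DN=-ND$. Hence
$$[\mathcal L,S]=-\Lambda^{-1}D-\frac i{2\Lambda^2}ND+\frac1{2\Lambda}(DU+UD),\qquad SD=-DS=\frac i{2\Lambda}ND^2.$$
Both identities follow by expanding. ∎

### 4.2. Proof of Proposition 4.1

Work on the unit ball $Q$ about a point $y_0$. Write $\lesssim_*$ for inequalities that may lose a fixed absolute power of $\langle y_0\rangle$. By (3.5) and (3.3), for $\Lambda\ge1$,
$$\|u(\Lambda)\|_{H^3(Q)}\lesssim_*\epsilon\Lambda^\delta,\qquad\int_\Lambda^{2\Lambda}\|U\|^2_{H^3(Q)}\,d\Lambda'\lesssim_*\epsilon^2\Lambda^{-1+2\delta}.$$
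Since $H^3(Q)\subset C^1(Q)$, Cauchy–Schwarz gives $\int_\Lambda^{2\Lambda}\|U\|_{C^1(Q)}d\Lambda'\lesssim_*\epsilon\Lambda^\delta$. Put
$$f^\pm=e^{\mp i(\Lambda-\theta)}\Pi^\pm u.$$
For small $\delta$, these bounds imply
$$\|f^\pm\|_{C^1(Q)}\lesssim_*\epsilon\Lambda^{1/20},\qquad\|Su\|_{L^2(Q)}+\int_\Lambda^{2\Lambda}\|\mathcal Eu\|_{L^2(Q)}\,d\Lambda'\lesssim_*\epsilon\Lambda^{-1+1/20}.$$
By (4.4) and Lemma 4.2, $\mathcal L(1-S)u=\mathcal Eu$. Equivalently,
$$\partial_\Lambda\big(e^{\mp i(\Lambda-\theta)}\Pi^\pm(1-S)u\big)=e^{\mp i(\Lambda-\theta)}\Pi^\pm\mathcal Eu.$$
Thus $\|f^\pm(\Lambda')-f^\pm(\Lambda)\|_{L^2(Q)}\lesssim_*\epsilon\Lambda^{-1+1/20}$ for $\Lambda\le\Lambda'\le2\Lambda$. The inequality $\|h\|_\infty\lesssim\|h\|_2^{2/5}\|h\|_{C^1}^{3/5}$ on $Q$ now gives
$$\|f^\pm(\Lambda')-f^\pm(\Lambda)\|_{L^\infty(Q)}\lesssim_*\epsilon\Lambda^{-1/3}.$$
Dyadic summation gives the limits $f^\pm_\infty$ and (4.1).

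Let $\Lambda_0=\langle y\rangle^{3m+9}$. For $\Lambda_0\le\Lambda\le\Lambda_0+\pi$, the estimates (3.7) and (4.1) yield
$$\Big|\sum_\pm e^{\pm i(\Lambda-\theta)}f_\infty^\pm\Big|\lesssim\epsilon\langle y\rangle^{-5/2+(3m+10)\delta}\lesssim\epsilon\langle y\rangle^{-9/4}.$$
Since $|U|\le\frac12$, the phase $\Lambda-\theta$ increases by at least $\pi/2$ on this interval. Evaluating at two phases that differ by $\pi/2$ proves (4.2).

For $\Lambda\ge\Lambda_0$, (4.3) follows from (4.1) and (4.2). For $\Lambda\le\Lambda_0$, we have $t\le\langle y\rangle^{3m+10}$, and (4.3) follows from (3.7). ∎

Together with (3.8), this proves both spinor bounds in (1.4).

## 5. Bounds on $\phi$

Let $\square^{-1}$ denote the forward solution operator from $t=0$. The following weighted estimates are classical; compare [J, A].

**Lemma 5.1.** *Let $0<\kappa<1$, $t\ge0$ and $Z=\langle t+r\rangle^{-1}\langle t-r\rangle^{-\kappa}$.*

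1. *If $|\phi_0|\le\langle x\rangle^{-1-\kappa}$ and $|\nabla\phi_0|+|\phi_1|\le\langle x\rangle^{-2-\kappa}$, then the free wave with these data is $O(Z)$.*
2. *If $|G|\le\langle X\rangle^{-3-\kappa}$, then $|\square^{-1}G|\lesssim Z$.*
3. *If $|G|\le t^{-3}\mathbf 1_{r<t}$, then $|\square^{-1}G|\lesssim t^{-1}\mathbf 1_{r<t}$.*

*Proof.* The mean of $h(|\cdot|)$ over the sphere of radius $t$ about $x$ is $(2rt)^{-1}\int_{|t-r|}^{t+r}\xi h(\xi)\,d\xi$. Moreover,
$$\frac1r\int_{|t-r|}^{t+r}\xi\langle\xi\rangle^{-2-\kappa}d\xi\lesssim Z. \tag{5.1}$$
If $r\le t/2$ or $t+r\le1$, this follows from the length of the interval. Otherwise it follows by integrating to infinity.

In Kirchhoff's formula, (5.1) controls the terms containing $\nabla\phi_0$ and $\phi_1$. It also controls the mean of $\phi_0$ if $t\ge\max(1,r/2)$. In the remaining case, $\langle x'\rangle\sim\langle t+r\rangle$ on the sphere. This proves (1).

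If $|G(s,x')|\le g(s,|x'|)$, then
$$|\square^{-1}G|\le\frac1{2r}\int_0^t\int_{|r-t+s|}^{r+t-s}\varrho\,g(s,\varrho)\,d\varrho\,ds.$$
Here $\xi=s+\varrho$ lies in $[|t-r|,t+r]$, and $s,\varrho\in[0,\xi]$. So (2) follows from (5.1). In case (3), we also have $0\le2s-\xi\le t-r$. The expression is then at most a constant times
$$\frac{t-r}{r}\int_{t-r}^{t+r}\xi^{-2}d\xi=\frac2{t+r}.\qquad∎$$

Let $\phi^{\rm hom}$ be the free wave with data $(\phi_0,\phi_1)$. By interpolation, we may assume here that $\nu\le\frac14$. Put $\kappa=\nu/9$. On a fixed annulus, (1.1) and (1.2) give, for $R\ge1$,
$$\|R\phi_0(R\,\cdot)\|_{H^3}+\|R^2\phi_1(R\,\cdot)\|_{H^2}\lesssim\epsilon,\qquad\|R\phi_0(R\,\cdot)\|_{L^2}+\|R^2\phi_1(R\,\cdot)\|_{H^{-1}}\lesssim\epsilon R^{-\nu}.$$
Interpolation bounds these two functions by $\epsilon R^{-\kappa}$ in $H^{8/3}\subset C^1$ and $H^{5/3}\subset C^0$, respectively. The unit ball is covered by Sobolev embedding. Lemma 5.1(1) gives
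$$|\phi^{\rm hom}|\lesssim\epsilon\langle t+r\rangle^{-1}\langle t-r\rangle^{-\kappa}. \tag{5.2}$$
By (3.8) and (4.3),
$$|G|\lesssim\epsilon^2\big(t^{-3}\mathbf 1_{r<t,\ t\ge1}+\langle X\rangle^{-3-\kappa}\big).$$
Lemma 5.1(2)–(3) now gives $|\phi|\lesssim\epsilon\langle X\rangle^{-1}$. This completes the proofs of Proposition 3.1 and Theorem 1.1. ∎

## 6. Modified scattering

We now take $\chi=1$ and prove Theorem 1.2. The exponent $c=c(\nu)>0$ may decrease from line to line.

We will use the following observation twice. Suppose that
$$|\psi_*|\lesssim\epsilon t^{-3/2}\langle y\rangle^{-3/4},\qquad\text{and}\qquad|u-\Lambda^{3/2}\psi_*|\lesssim\epsilon\langle y\rangle^m\Lambda^{-c}\ \text{ for }\Lambda\ge1.$$
Then
$$|\psi-\psi_*|\lesssim\epsilon t^{-3/2-c}\qquad(r<t,\ t\ge1). \tag{6.1}$$
To see this, fix a small $s>0$. Use the second hypothesis when $\langle y\rangle\le t^s$. Otherwise use the first hypothesis and (4.3).

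### 6.1. The wave profile

Put $b=|f_\infty^-|_H^2-|f_\infty^+|_H^2$ and $G_\infty=\mathbf 1_{r<t}\Lambda^{-3}b$. By (2.1) and (4.2), $|b|\lesssim\epsilon^2\langle y\rangle^{-9/2}$, so $|G_\infty|\lesssim\epsilon^2t^{-3}$. Apply (6.1) to the expansion (4.1). Together with (2.1) and (3.8), this gives
$$|G-\mathbf 1_{t\ge1}G_\infty|\lesssim\epsilon^2\langle X\rangle^{-3-c}.$$
The wave $\Phi=\square^{-1}G_\infty$ is homogeneous of degree $-1$, so we may write $\Phi=\Lambda^{-1}\phi_\infty(v)$. By Lemma 5.1(3) and Huygens' principle, $\square^{-1}(\mathbf 1_{t<1}G_\infty)$ is $O(\epsilon^2/t)$ and is supported in $t-r\le2$. Hence (1.5) follows from (5.2) and Lemma 5.1(2).

Since $\square=\partial_\Lambda^2+3\Lambda^{-1}\partial_\Lambda-\Lambda^{-2}\Delta_{\mathbb H}$, the profile solves (1.7). Lemma 5.1(3) bounds $\phi_\infty$, and the interior gradient estimate on unit geodesic balls bounds its hyperbolic gradient by the same quantity. In velocity coordinates,
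$$|\phi_\infty|\lesssim\epsilon^2\langle y\rangle^{-1},\qquad|\nabla_v\phi_\infty|\lesssim\epsilon^2\langle y\rangle. \tag{6.2}$$

For uniqueness, let $h\in C^{1/2}(\overline{\mathbb B})$ vanish on the boundary and solve $(1+\Delta_{\mathbb H})h=0$. By the radial ODE, its mean over the geodesic sphere of radius $s$ about $p$ equals $h(p)\,s/\sinh s$. But $|h|\lesssim\langle y\rangle^{-1}$, so this mean is $O_p(e^{-s})$. Thus $h(p)=0$.

### 6.2. The Dirac profile

For $\Lambda\ge1$, (1.5) implies $|\phi-\Phi|\lesssim\epsilon\Lambda^{-1-c}$. Therefore
$$\theta=\phi_\infty\log\Lambda+\theta_\infty(y)+O(\epsilon\Lambda^{-c})$$
for a real function $\theta_\infty$. Define $\rho_\infty^\pm=e^{\mp i\theta_\infty}f_\infty^\pm$ and $\Theta=\Lambda-\phi_\infty\log\Lambda$. This leaves $b$ unchanged, and (4.1) becomes
$$u=\sum_\pm e^{\pm i\Theta}\rho_\infty^\pm+O(\epsilon\langle y\rangle^m\Lambda^{-c}). \tag{6.3}$$
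Now (6.1) proves (1.6). By (4.2) and (6.2), all the profiles tend to zero at $\partial\mathbb B$.

It remains to prove Hölder continuity. Let $|v|\le|v'|$ and $h=|v-v'|$, and let $y$ correspond to $v$. If $h\ge\frac18\langle y\rangle^{-2}$, the profiles are $O(\epsilon\langle y\rangle^{-1})=O(\epsilon h^{1/2})$ at both points.

Suppose instead that $h<\frac18\langle y\rangle^{-2}$. Then (6.2) gives $|\phi_\infty(v)-\phi_\infty(v')|\lesssim\epsilon^2\langle y\rangle h\le\epsilon^2h^{1/2}$. For the spinor profiles, set
$$\rho_\Lambda^\pm=\tfrac12\big[(e^{\mp i\Theta}u)(\Lambda)+(e^{\mp i\Theta}u)(\Lambda+\pi/2)\big].$$
The opposite mode cancels in this average up to $O(\epsilon/\Lambda)$. Hence (6.3), (3.6) and (6.2) give
$$|\rho_\Lambda^\pm-\rho_\infty^\pm|\lesssim\epsilon\langle y\rangle^m\Lambda^{-c},\qquad|\nabla_v\rho_\Lambda^\pm|\lesssim\epsilon\langle y\rangle^{3/2}(\Lambda\langle y\rangle)^{2\delta}.$$
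Choose $\Lambda=h^{-(m+1)/c}$. For small $\delta$, these bounds and (4.2) yield
$$|\rho_\infty^\pm(v)-\rho_\infty^\pm(v')|\lesssim\epsilon\min\big(\langle y\rangle^{3/2}h^{9/10},\langle y\rangle^{-9/4}\big)\le\epsilon h^{27/50}.$$
The last step uses the geometric mean with weights $3/5$ and $2/5$. Theorem 1.2 follows. ∎

## 7. Asymptotic completeness

Assume (1.8), and put $\sigma=1/100$. Fix a smooth cutoff $\vartheta(t)$, equal to $0$ for $t\le\frac12$ and to $1$ for $t\ge1$. Sobolev embedding on balls of radius comparable to $1-|v|^2$ gives
$$|\partial_v^\beta\rho^\pm_\infty|\lesssim\epsilon\langle y\rangle^{-47+2|\beta|}\qquad(|\beta|\le18). \tag{7.1}$$
The embeddings $\dot H^{1/2-\nu}(\mathbb R)\subset L^{1/\nu}$ and $H^2(\mathbb S^2)\subset L^\infty$, followed by Sobolev embedding on dyadic intervals in $q$, give
$$|(q\partial_q)^k\nabla_\omega^l\partial_q^n\mathcal F|\lesssim\epsilon\langle q\rangle^{-\nu}\qquad(3(k+l)+n\le18). \tag{7.2}$$

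### 7.1. The wave background

Following Friedlander [F], let
$$\phi_{\rm free}=-\frac1{2\pi}\int_{\mathbb S^2}(\partial_q\mathcal F)(t-x\cdot\omega,\omega)\,d\omega.$$
Its amplitude in the sense of Lemma B.1 is $h(\tau\omega)=\mathrm{const}\cdot\widehat{\mathcal F}(\tau,\omega)$, where the transform is in $q$. By (1.8) and that lemma, each $\Gamma^a\phi_{\rm free}$ with $|a|\le18$ has data satisfying (1.1)–(1.2) with $C\epsilon$. It therefore obeys (5.2) and its time-reversed version.

Write $x=r\omega_0$ and integrate by parts in $z=\omega\cdot\omega_0$. This gives
$$r\phi_{\rm free}=\mathcal F(t-r,\omega_0)-\mathcal F(t+r,-\omega_0)+O\Big(\int_{-1}^1\frac{\epsilon\langle t-rz\rangle^{-\nu}}{\sqrt{1-z^2}}\,dz\Big).$$
By dominated convergence, $r\phi_{\rm free}(r+q,r\omega_0)\to\mathcal F(q,\omega_0)$.

Extend $\phi_{\rm tm}$ to all times by solving $\square\phi_{\rm tm}=\vartheta G_\infty$. It differs from $\square^{-1}(\vartheta G_\infty)$ by a free wave with compactly supported data. By (7.1), $G_\infty=t^{-3}g(x/t)$, where $g$ is supported in $\overline{\mathbb B}$ and $\|g\|_{C^{18}(\mathbb R^3)}\lesssim\epsilon^2$. Commuting and applying Lemma 5.1, we find that $\phi_{\rm app}=\phi_{\rm free}+\phi_{\rm tm}$ satisfies
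$$|\Gamma^{\le9}\phi_{\rm app}|\lesssim\epsilon\langle X\rangle^{-1}\quad\text{on }\mathbb R^{1+3}. \tag{7.3}$$
The data of $\phi_{\rm tm}$ at $t=0$ are compactly supported and $O(\epsilon^2)$ in $H^{12}$. So the data of $\phi_{\rm app}$ satisfy (1.1)–(1.2) with $C\epsilon$.

As before, write $\Phi=\square^{-1}G_\infty=\Lambda^{-1}\phi_\infty$. Then $\phi_{\rm tm}=\Phi$ for $t-r>2$. Lemma 5.1(3), applied to $\Omega^JG_\infty$, gives $|\Omega^J\phi_\infty|\lesssim\epsilon^2$ for $|J|\le11$. Hence $|\partial_v^\beta\phi_\infty|\lesssim\epsilon^2\langle y\rangle^{2|\beta|}$ for $|\beta|\le11$.

### 7.2. The Dirac background

Inside the cone, set $U=\Phi+\phi_{\rm free}$ and
$$\theta=\phi_\infty\log\Lambda+\theta_{\rm free},\qquad\theta_{\rm free}=-\frac1{2\pi}\int_{\mathbb S^2}\frac{\mathcal F(t-x\cdot\omega,\omega)}{\langle y\rangle-y\cdot\omega}\,d\omega.$$
Then $\partial_\Lambda\theta=U$, so $u_0=\sum_\pm e^{\pm i(\Lambda-\theta)}\rho_\infty^\pm$ solves $\mathcal Lu_0=0$. Define
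$$\psi_{\rm app}=\mathbf 1_{r<t}\,\vartheta(t)\Lambda^{-3/2}(1+S)u_0,$$
$$R_\psi=(-i\gamma^\mu\partial_\mu+1-\phi_{\rm app})\psi_{\rm app},\qquad R_\phi=\vartheta G_\infty-\langle\psi_{\rm app},\gamma^0\psi_{\rm app}\rangle.$$

**Lemma 7.1.** *These three functions are supported in $r\le t$, $t\ge\frac12$. For $|a|\le9$,*
$$|\Gamma^a\psi_{\rm app}|\lesssim\epsilon t^{-3/2+\sigma|a|},\qquad|\Gamma^aR_\psi|\lesssim\epsilon t^{-7/2+11\sigma},\qquad|\Gamma^aR_\phi|\lesssim\epsilon t^{-4+11\sigma}.$$

*Proof.* We work in $r<t$, $t\ge\frac12$, with words of weight at most $15$ and length $\ell\le11$. Each letter costs at most $\langle y\rangle^2$ in the bounds for $\rho^\pm_\infty$, $\phi_\infty$, $N$, $e^{\pm i\Lambda}$, and powers of $\Lambda$ and $\langle y\rangle$.

For $q=t-x\cdot\omega$ we have $q\ge t/(2\langle y\rangle^2)$, while $\partial q=O(1)$ and $\Omega q=O(t)$. So (7.2) gives $|\Gamma^a\theta_{\rm free}|\lesssim\epsilon\langle y\rangle^{1+2\ell}$. Also $|\log\Lambda|\lesssim t^\sigma\langle y\rangle$.

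The operator $D$ is a combination of boosts and the identity. Its coefficients are bounded and obey the same rule. Thus, for $|a|\le9$ and $k\le2$,
$$|\Gamma^aD^ku_0|\lesssim\epsilon\langle y\rangle^{-47}\big(t^\sigma\langle y\rangle^3\big)^{\ell+k}.$$
Using $\Lambda^{-1}=\langle y\rangle/t$ and $|N|\lesssim\langle y\rangle$, we obtain
$$|\Gamma^a\psi_{\rm app}|\lesssim\epsilon t^{-3/2+\sigma\ell}\langle y\rangle^{-40+3\ell}.$$
This vanishing at the cone justifies the extension by zero.

For $t\ge1$, (4.4) and Lemma 4.2 give
$$R_\psi=iN\Lambda^{-3/2}\mathcal Eu_0+(\Phi-\phi_{\rm tm})\psi_{\rm app}.$$
We have $|\Gamma^aU|\lesssim\epsilon t^{-1}\langle y\rangle^{1+2\ell}$ for $|a|\le12$. So $\Gamma^{\le9}$ of the first term is $O(\epsilon t^{-7/2+11\sigma}\langle y\rangle^{-8})$. For the second term the bound is $O(\epsilon t^{-5/2+9\sigma}\langle y\rangle^{-12})$. That term is supported in $t-r\le2$, where $\langle y\rangle^{-2}\lesssim t^{-1}$.

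By (2.1), $\langle u_0,\gamma^0u_0\rangle=b$. Thus, for $t\ge1$, every term of $R_\phi$ contains $Su_0$ and gains a factor $\Lambda^{-1}$. This gives the last bound. For $\frac12\le t\le1$, all terms are $O(\epsilon)$ by the same count. ∎

### 7.3. Contraction argument

We seek $\psi=\psi_{\rm app}+\psi'$ and $\phi=\phi_{\rm app}+\phi'$. The sources for $\psi'$ and $\phi'$ are
$$F'=\phi_{\rm app}\psi'+\phi'\psi_{\rm app}+\phi'\psi'-R_\psi,\qquad G'=2\operatorname{Re}\langle\psi',\gamma^0\psi_{\rm app}\rangle+\langle\psi',\gamma^0\psi'\rangle-R_\phi.$$
For functions on $\mathbb R^{1+3}$, define
$$[f]_s=\sup_R\max_{|a|\le9}R^{-s+3/4-\sigma|a|}\|\Gamma^af\|_{L^2(\langle X\rangle\sim R)},\qquad Y=[\psi']_{1/2}+[\phi']_1.$$
By (A.3),
$$|\psi'|\lesssim Y\langle X\rangle^{-1.66},\qquad|\phi'|\lesssim Y\langle X\rangle^{-1.16}. \tag{7.4}$$
Lemma A.1 therefore bounds $\Gamma^{\le9}$ of the two quadratic terms in $L^2(\langle X\rangle\sim R)$ by $Y^2R^{-1.32}$ and $Y^2R^{-1.82}$, respectively. The other terms are estimated by the Leibniz rule, (7.3) and Lemma 7.1. Altogether,
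$$[F']_{-1/2}+[G']_{-1}\lesssim\epsilon+\epsilon Y+Y^2,$$
with the corresponding Lipschitz bound for differences.

Let $(\psi_R,\phi_R)$ solve the linear equations with sources $\zeta_R^2(F',G')$ and vanish for large positive times. The energy inequalities bound the energy of $\Gamma^a(\psi_R,\phi_R)$, at every time, by
$$CR^{-3/4+\sigma|a|}\big([F']_{-1/2}+[G']_{-1}\big). \tag{7.5}$$
Choose a smooth function $\chi_+$ of $t/\langle x\rangle$, equal to $1$ for $t\ge-\langle x\rangle/4$ and to $0$ for $t\le-\langle x\rangle/2$. The quantity $t+r$ does not decrease along future causal curves. Hence, on $\operatorname{supp}\chi_+$, the pair $(\psi_R,\phi_R)$ vanishes unless $R\gtrsim\langle X\rangle$.

Summing (7.5) and applying Hölder's inequality as in (3.3), we obtain
$$\Big[\chi_+\sum_R\psi_R\Big]_{1/2}+\Big[\chi_+\sum_R\phi_R\Big]_1\lesssim[F']_{-1/2}+[G']_{-1}.$$
So $(\psi',\phi')\mapsto\chi_+\sum_R(\psi_R,\phi_R)$ is a contraction on a ball $Y\le C\epsilon$. Its fixed point gives a solution of (DKG) in a neighborhood of $t\ge0$.

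On each timelike ray, $\theta_{\rm free}$, $Su_0$ and $\Lambda\phi_{\rm free}$ tend to zero. By (7.4), this solution has the prescribed profiles and radiation field.

### 7.4. The initial data

It remains to verify (1.1)–(1.2). At $t=0$ we have $\psi=\psi'$. By (7.5), the energy of $\Gamma^{\le9}(\psi',\phi')$ is $O(\epsilon)$. The embedding $L^{3/(2+\nu)}\subset\dot H^{-1/2-\nu}$ costs an additional factor $R^\nu$ in (7.5). The sum still converges, so (1.2) holds with $C\epsilon$.

The support property also gives $\|\Gamma^{\le9}\phi'(0)\|_{L^3(\langle x\rangle\sim R)}\lesssim\epsilon R^{-0.66}$. Restricting to a unit ball $Q$ centered at $x_Q$ gains $R^{-2/3}$ at the cost of one rotation, because $W^{1,3}(\mathbb S^2)\subset L^\infty$. With (7.3), this yields
$$\|\partial^{\le6}\phi(0)\|_{L^2(Q)}\lesssim\epsilon\langle x_Q\rangle^{-1}. \tag{7.6}$$

We now prove $\|\langle x\rangle^i\partial^{\le9-2i}\psi(0)\|_2\lesssim\epsilon$ by induction on $i\le3$. The case $i=0$ is known. For $i\ge1$, the induction hypothesis, (7.6) and (B.1) give
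$$\|\langle x\rangle^i\partial^{\le8-2i}(\phi\psi)(0)\|_2\lesssim\epsilon^2. \tag{7.7}$$
At $t=0$, a product of $i$ boosts equals $x^\alpha\partial_t^i$, with $|\alpha|=i$, plus terms with fewer weights and derivatives. Hence $x^\alpha\partial_t^i\nabla^{\le9-3i}\psi(0)$ is $O(\epsilon)$ in $L^2$.

Put $\mathcal H=\gamma^0\gamma^j\partial_j+i\gamma^0$, so that $\partial_t\psi=-\mathcal H\psi+i\gamma^0\phi\psi$. Use (7.7) to replace $\partial_t$ by $-\mathcal H$, and use the induction hypothesis to commute $x^\alpha$ through $\mathcal H^i$. We get
$$\|\mathcal H^i(x^\alpha\nabla^{\le9-3i}\psi_0)\|_2\lesssim\epsilon.$$
Since $\mathcal H^2=\Delta-1$, this controls all the required spatial derivatives. The equation and (7.7) then control the time derivatives, which closes the induction.

Finally, $\square\phi'=\langle\psi,\gamma^0\psi\rangle$ near $t=0$. By (B.2), the free wave with the same data as $\phi'$ has $\Gamma^{\le9}$ energy $O(\epsilon)$. Lemma B.1 now gives (1.1) with $C\epsilon$. By uniqueness, our solution is the global one from Theorem 1.1. This proves Theorem 1.3. ∎

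## Appendix A. Sobolev inequalities

The first lemma is Moser's product inequality [M] for weighted words.

**Lemma A.1.** *For compactly supported $f,g\in H^9(\mathbb R^4)$,*
$$\|\Gamma^{\le9}(fg)\|_2\lesssim\|f\|_\infty\|\Gamma^{\le9}g\|_2+\|g\|_\infty\|\Gamma^{\le9}f\|_2.$$

*Proof.* We may take $f$ smooth, real and nonzero. Set $A_0=\|f\|_\infty$, $A_1=\|\Gamma^{\le9}f\|_2$ and
$$n_a=\frac{\|\Gamma^af\|_{18/|a|}}{A_0^{1-|a|/9}A_1^{|a|/9}}.$$
Then $n_a\le1$ if $|a|\in\{0,9\}$.

Otherwise, write $\Gamma^a=Z\Gamma^b$, where $Z$ is the first letter and has weight $w$. The word $\Gamma^d=Z\Gamma^a$ has weight at most $9$: if $Z$ is a Lorentz field, then $|a|$ is $3$ or $6$. Since $Z$ is divergence free, for $p=18/|a|$ we have
$$\int|\Gamma^af|^p\le(p-1)\int|\Gamma^bf|\,|\Gamma^af|^{p-2}|\Gamma^df|.$$
Hölder's inequality gives $n_a^2\le18\,n_bn_d$. So $\mu_a=18^{-|a|(9-|a|)}n_a$ satisfies $\mu_a^2\le18^{1-2w^2}\mu_b\mu_d$. The maximum of $\mu_a$ must therefore occur at weight $0$ or $9$, and $n_a\lesssim1$ for all $a$.

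Interpolating with $L^2$ gives $\|\Gamma^af\|_p\lesssim A_0^{1-2/p}A_1^{2/p}$ for $2\le p\le18/|a|$. The same holds for $g$. Estimate each Leibniz term $\Gamma^af\,\Gamma^bg$ in $L^{18/|a|}\times L^{18/(9-|a|)}$, and apply Young's inequality. ∎

**Lemma A.2.** *Let $r=|x|\ge2$ and $\Sigma=\{x':||x'|-r|<1\}$. For functions on $\mathbb R^3$, with $\Omega$ denoting rotations,*
$$|f(x)|\lesssim r^{-9/10}\|\nabla^{\le2}\Omega^{\le1}f\|_{2}, \tag{A.1}$$
$$|f(x)|\lesssim r^{-1}\|f\|_{L^2(\Sigma)}^{1/2}\|(\nabla,\Omega)^{\le3}f\|_{2}^{1/2}. \tag{A.2}$$
*For functions on $\mathbb R^{1+3}$ and $\langle X\rangle\sim R$,*
$$|f(X)|\lesssim R^{-3/2}\|\Gamma^{\le9}f\|_{L^2(\langle X'\rangle\sim R)}. \tag{A.3}$$

*Proof.* Identify $\Sigma$ with $(-1,1)\times\mathbb S^2$, whose measure is comparable to $r^{-2}dx$. Then (A.2) is the inequality $\|f\|_\infty\lesssim\|f\|_2^{1/2}\|f\|_{H^3}^{1/2}$.

Radial Sobolev embedding and $H^1(\mathbb S^2)\subset L^{20}$ bound $\|\nabla^{\le1}f\|_{L^{20}(\Sigma)}$ by the right side of (A.1). Morrey's inequality on a unit ball finishes its proof.

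For (A.3), we may assume that $R$ is large. Replace the largest coordinate $X_\mu$ by $s=(t^2-r^2)/R$. In the new coordinates, $\partial_s$ is the old $\partial_\mu$ times a factor of size one, and $\Omega_{\mu\mu'}=\pm X_\mu\partial_{\mu'}$ for $\mu'\ne\mu$. Apply Sobolev embedding with one derivative in $s$ and two in the other variables, on a box with sides comparable to $1,R,R,R$. ∎

## Appendix B. Free waves and initial traces

Write a real free wave as $\operatorname{Re}\int e^{i(t|\xi|-x\cdot\xi)}h(\xi)\,d\xi/|\xi|$. We call $h$ its amplitude. The $\dot H^s\times\dot H^{s-1}$ norm of its data is comparable to $\||\xi|^{s-1}h\|_2$.

**Lemma B.1.** *For a free wave, the following quantities are comparable: the wave part of (1.1), the $\Gamma^{\le9}$ energy, and*
$$\sum_{3j+k\le9}\||\xi|^{j+k-1/2}\nabla_\xi^jh\|_{L^2(\xi\ne0)}.$$

*Proof.* On $h$, translations act by multiplication by $i|\xi|$ or $-i\xi_j$. Boosts act as $|\xi|\partial_{\xi_j}$, and rotations act as rotations. This compares the last two quantities.

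By Hardy's inequality, interpolation and duality, multiplication by $x^\alpha/|x|^{|\alpha|}$ is bounded on $\dot H^{\pm1/2}$. So the weights $|x|^j$ in (1.1) may be replaced by all monomials of degree $j$. Plancherel's theorem and the Leibniz rule then compare the first and last quantities.

No term supported at $\xi=0$ arises. Indeed, smooth cutoffs removing a shrinking neighborhood of the origin are uniformly bounded in the last norm, and they converge to the identity on the energy space. ∎

For a unit ball $Q\subset\mathbb R^3$, put $\|f\|_{n,Q}=\|\partial^{\le n}f(0)\|_{L^2(Q)}$. If $k\ge\max(n,2)$ and $l+l'\le n$, then $H^{k-l}\cdot H^{n-l'}\subset H^{n-l-l'}$ on $Q$. Hence
$$\|fg\|_{n,Q}\lesssim\|f\|_{k,Q}\|g\|_{n,Q}. \tag{B.1}$$

Let $\mathcal S=\sum_{i\le3}\|\langle x\rangle^i\partial^{\le9-2i}\psi(0)\|_2$. At $t=0$, a word of weight at most $9$ is a combination of operators $x^\alpha\partial^\beta$ with $|\alpha|\le3$ and $|\beta|\le9-2|\alpha|$. Thus $\|\Gamma^{\le9}\psi(0)\|_2\lesssim\mathcal S$.

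Suppose that $\square\phi=G=\chi^2\langle\psi,\gamma^0\psi\rangle$, and let $\phi^{\rm hom}$ be the free wave with the same data. Then $\partial^\beta(\phi-\phi^{\rm hom})(0)$ is a combination of the traces $\partial^{|\beta|-2}G(0)$. Summing (B.1) over a cover by unit balls gives
$$\big\|(\partial_t,\nabla)\Gamma^{\le9}(\phi-\phi^{\rm hom})(0)\big\|_{\dot H^{-1/2}}\lesssim\sum_{i\le3}\|\langle x\rangle^i\partial^{\le8-2i}G(0)\|_{3/2}\lesssim\mathcal S^2. \tag{B.2}$$

**Lemma B.2.** *Under (1.1), the solution of (3.1) satisfies $E(0)\lesssim\epsilon$.*

*Proof.* The data are $O(\epsilon)$ in $H^9(Q)\times H^9(Q)\times H^8(Q)$, uniformly in $Q$. Express time derivatives through the equations and use the product law above. Induction on the number of time derivatives gives
$$\|\phi\|_{9,Q}\lesssim\epsilon,\qquad\|\psi\|_{n,Q}\lesssim\|\psi_0\|_{H^n(Q)}\quad(n\le9).$$
Square summation with weights gives $\mathcal S\lesssim\epsilon$. Now apply (B.2) and Lemma B.1. ∎
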